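# Proof of the composite nature of quasiparticles in the high-dimensional t–J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinon–holon description of a hole in a Heisenberg antiferromagnet is derived rigorously from the t–J Hamiltonian on hypercubic lattices of large coordination number $z$. The momentum-resolved propagator is obtained in closed form, with errors that vanish as a power of $1/z$, uniformly in the volume. At strong coupling each low-lying peak is the sum of a holon level, which obeys the $t^{1/3}J^{2/3}$ law, and a spinon dispersion of width $3zJ/7$, common to all levels. This dispersion comes from zero-point spin fluctuations, which survive as $z\to\infty$. The lowest level is shown to give the true one-hole ground-state energy. The proof does not cover two dimensions.

## I. Introduction

Whether spin and charge separate in a doped antiferromagnet is a basic question in the theory of the cuprates. In one dimension a hole splits into a holon, which moves on the scale $t$, and a spinon, which moves on the scale $J$. Béran, Poilblanc and Laughlin [1] proposed that in two dimensions the same constituents exist but are tied by a string. Their evidence came mainly from clusters of at most 32 sites. They found levels varying as $t^{1/3}J^{2/3}$, a bandwidth proportional to $J$, a quasiparticle weight vanishing with $J$, and an optical mass set by $t$.

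The string goes back to Ref. [2]. Self-consistent spin-wave theory [3], Monte Carlo calculations [4] and parton wave functions [5] support the picture without deriving it in a controlled way. The closest analytic work is the $d=\infty$ solution of Metzner, Schmit, Strack and Vollhardt [6], extended in Ref. [7]. It counts paths on the classical Néel state and obtains the string levels. Spin flips are argued to drop out, so the propagator is independent of momentum and there is no spinon band. A dispersion does appear in the $1/d$ expansion of Ref. [8], but in the exchange-dominated regime, where strings are short. None of these treatments bounds its errors or excludes lower states in which the spins rearrange around the hole.

We supply both the band and the bounds. The holon levels, the spinon dispersion, the weights and the optical mass all follow from one theorem, valid in every sufficiently large finite dimension. We know of no earlier rigorous derivation of this picture for isotropic hopping and Heisenberg exchange.

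We consider the torus $(\mathbb Z/L\mathbb Z)^d$, with $L$ divisible by 4, $V=L^d$ and $z=2d$. The Hamiltonian is

$$
H=T+J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y+h\sum_x n_x,\qquad 
T=-t\sum_{\langle xy\rangle,s}P_G\,(c^\dagger_{xs}c_{ys}+\text{h.c.})\,P_G . \tag{1}
$$

Each bond is counted once and $P_G$ forbids double occupancy. The operator $n_x$ counts electrons at $x$ whose spin opposes a fixed Néel pattern, with $\uparrow$ on even sites. The field $0<h\le J/2$ only selects the direction of the order. All bounds are uniform in $h$, so they persist in the usual limit $L\to\infty$ followed by $h\to0$.

## II. Single hole properties

Let $\Omega$ be an undoped ground state, with energy $E^{(0)}$, and let $E^{(1)}$ be the lowest energy with one hole. The propagator is

$$
\mathcal G_k(\omega)=\langle\Omega|\,c^\dagger_{k\uparrow}(\omega+E^{(0)}-H)^{-1}c_{k\uparrow}\,|\Omega\rangle . \tag{2}
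$$

Put

$$
\tau=t\sqrt z,\qquad \sigma=\frac{Jz}2,\qquad \varepsilon=\frac\sigma\tau,\qquad 
\gamma_k=\frac1d\sum_i\cos k_i,\qquad p=\frac34\gamma_k^2 .
$$

We compare $H$ with a tridiagonal matrix whose index $j\ge0$ is the length of the string:

$$
\mathfrak h_p|j\rangle=\varepsilon j|j\rangle+\beta_j|j-1\rangle+\beta_{j+1}|j+1\rangle,\qquad 
\beta_0=0,\quad \beta_1^2=1-p,\quad \beta_j=1\ \ (j\ge2). \tag{3}
$$

Its eigenvalues are $e_0(p)<e_1(p)<\cdots$. At energy $\zeta=-\varepsilon\mu$, the decaying solution for $j\ge1$ is $(-1)^j\mathcal J_{\mu+j}$, where $\mathcal J_\nu$ is the Bessel function of order $\nu$ and argument $2/\varepsilon$. The recurrence $\mathcal J_{\mu-1}+\mathcal J_{\mu+1}=\varepsilon\mu\mathcal J_\mu$ then gives

$$
g_p(\zeta)=\langle0|(\zeta-\mathfrak h_p)^{-1}|0\rangle
=\frac1{\zeta+(1-p)\mathcal J_{\mu+1}/\mathcal J_\mu}
=-\frac{\mathcal J_\mu}{\mathcal J_{\mu-1}+p\,\mathcal J_{\mu+1}} . \tag{4}
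$$

**Theorem.** *There are absolute constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, $z^{-1/200}\le\varepsilon\le z^{1/200}$ and $L\ge L_0(d,h/J)$. Then, for every momentum $k$ and every $\zeta$ with $\operatorname{Im}\zeta\ge z^{-1/100}$,*

$$
\left|\,2\tau\,\mathcal G_k(\sigma/2+\tau\zeta)-g_p(\zeta)\right|\le Cz^{-1/50}. \tag{5}
$$

*Moreover,*

$$
\left|E^{(1)}-E^{(0)}-\sigma/2-\tau e_0(0)\right|\le C\tau z^{-3/200}. \tag{6}
$$

At $p=0$, Eq. (4) is the result of Ref. [6]. It also describes the local propagator, because $\gamma_k^2$ has mean $1/z$. Along the line $\Gamma$–$\Sigma$–M studied in Ref. [1], however, $k=(\kappa,\dots,\kappa)$ and $\gamma_k=\cos\kappa$. There the term $p$ survives as $d\to\infty$.

**Corollary.** *Let $-\lambda_0>-\lambda_1>\cdots$ be the zeros of the Airy function. For fixed $n$ and small $\varepsilon$, the peak positions $\omega_n(k)=\sigma/2+\tau e_n(p)$ and the residues $Z_n(k)$ of $g_p$ are*

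$$
\omega_n(k)=\underbrace{-2\tau+\lambda_n\tau^{1/3}\sigma^{2/3}}_{\text{holon}}
+\underbrace{\frac{6\sigma\gamma_k^2}{4+3\gamma_k^2}}_{\text{spinon}}-\frac\sigma2+O(\sigma\varepsilon^{1/3}), \tag{7}
$$

$$
Z_n(k)=\varepsilon\,\frac{1-p}{(1+p)^2}\,\bigl[1+O(\varepsilon^{1/3})\bigr]. \tag{8}
$$

*In the range of the Theorem, $E^{(1)}-E^{(0)}$ is given by (7) with $n=0$ and $\gamma_k=0$.*

*Proof.* Put $\theta=\varepsilon^{1/3}$ and $\zeta=-2-\theta^2s$. The transition-region expansion [9] states that $\theta^{-1}\mathcal J_{2/\varepsilon+s/\theta}=\mathrm{Ai}(s)+O(\theta^2)$, locally uniformly in complex $s$. The denominator of (4), divided by $\theta$, is therefore

$$
(1+p)\mathrm{Ai}(s)-(1-p)\,\theta\,\mathrm{Ai}'(s)+O(\theta^2).
$$

Its zeros are $s=-\lambda_n+\theta(1-p)/(1+p)+O(\theta^2)$. Since $\mathfrak h_p\ge-2$, Hurwitz's theorem shows that these give the lowest eigenvalues, in order. Their positions and residues are (7) and (8). The error in (6) is at most $C\tau\varepsilon^3$. ∎

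The broadening allowed in (5) satisfies $\tau z^{-1/100}\le\sigma\varepsilon$, so it resolves both the levels and their dispersion. Every level has bandwidth $6\sigma/7=3zJ/7$. The maximum is at $\Gamma$ and M, and the minimum is on the surface $\gamma_k=0$, which contains $\Sigma$. The weight is linear in $J/t$, and $Z_n(\Gamma)/Z_n(\Sigma)\to4/49$.

The charge carries the other scale. In a one-hole ground state the variational principle gives

$$
E^{(1)}(2t)-E^{(1)}(t)\le\langle T\rangle\le2\left[E^{(1)}(t)-E^{(1)}(t/2)\right].
$$

Hence $\langle T\rangle=-2\tau[1+O(\varepsilon^{2/3})]$ for $2z^{-1/200}\le\varepsilon\ll1$. The direction-averaged f-sum rule defines the holon mass by $1/m_h=-\langle T\rangle/d$. Thus $m_h\simeq\sqrt z/(4t)$, independent of $J$.

Setting $z=4$, outside the range of the Theorem, gives a bandwidth $1.7J$ and $m_h=0.5/t$. The cluster values are $2.2J$ and $0.7/t$ [1].

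## III. Spinon–holon bound state

We now prove the Theorem. The idea is to use the exchange energy itself as the string length, and to split the hopping into operators that raise and lower it by one unit.

Throughout, $z$ and $L$ are large and $C$ denotes absolute constants. A bar denotes the neighbor average, $\bar O_x=z^{-1}\sum_{y\sim x}O_y$. The matrix $K$ has entries $K(x,y)=1/z$ for $x\sim y$ and zero otherwise.

### A. The spin background

Let $a_x=S_x^+$ on even sites and $a_x=S_x^-$ on odd sites, so that $n_x=a_x^\dagger a_x$. With $\eta=h/\sigma\le1/z$, the undoped excitation energy in units of $\sigma$ is

$$
N=\frac{H-E^{(0)}}\sigma=(1+\eta)\sum_xn_x+\frac1z\sum_{\langle xy\rangle}\left(a_xa_y+a_x^\dagger a_y^\dagger-2n_xn_y\right)+\text{const}\ \ge0 . \tag{9}
$$

**Lemma 1.** *At every site, as operator inequalities,*

$$
\bar a^\dagger\bar a+\bar a\bar a^\dagger\le\frac{C(N+1)}z,\qquad 
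\bar n\le\frac{C(N+1)}z,\qquad 
\bar{\bar a}^\dagger\bar{\bar a}+\bar{\bar a}\bar{\bar a}^\dagger\le\frac{C(N+1)}{z^2}.
$$

*Proof. Step 1: from linear to quadratic bounds.* This is a version of IMS localization. Let $\mathbf s_x=(-1)^x\mathbf S_x$ and $\phi=\text{const}+\sum_xg_xs_x^i$. Write $\phi_\pm$ for its positive and negative parts. We claim that

$$
N\ge2u\phi-u^2\chi\ \ \text{for all }u\ge0\quad\Longrightarrow\quad \phi_+^2\le\chi N+2\|g\|\sqrt\chi . \tag{10}
$$

In the double commutator with $\phi$, a bond $\mathbf S_x\cdot\mathbf S_y$ contributes at most $g_x^2+g_y^2$ in norm. Including the field, $\|[\phi,[\phi,N]]\|\le3\|g\|^2$.

Put $\Theta_y=(2\pi v^2)^{-1/4}e^{-(\phi-y)^2/4v^2}$. Then $\int\Theta_yN\Theta_y\,dy$ is the average of $e^{is\phi}Ne^{-is\phi}$ over a centered Gaussian $s$ of variance $1/4v^2$. It is therefore at most $N+3\|g\|^2/8v^2$. Inside the integral, apply the hypothesis with $u=y_+/\chi$ and use $2y_+\phi-y_+^2\ge\phi_+^2-(y-\phi)^2$. This gives $\phi_+^2\le\chi N+v^2+3\chi\|g\|^2/8v^2$. Optimizing $v$ proves (10).

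Note that if $\phi\le1$ and $N\ge c\phi$ with $c>0$, the hypothesis holds with $\chi=4/c$.

*Step 2: fluctuations.* Gaussian domination [10] states that, for real $g$ with $\sum_xg_x=0$ and $\phi=\sum_xg_xs_x^i$,

$$
N\ge2u\phi-u^2\langle g,(1-K)^{-1}g\rangle\qquad(u\in\mathbb R).
$$

The field does not affect its proof by reflection positivity. After one sublattice is rotated about the second spin axis, the field is a uniform real on-site term. This covers $i=1,3$, and $i=2$ follows by rotation about the field.

Take $g=K^j\delta_x-1/V$ with $j=1,2$. Write $\int$ for the Brillouin-zone average. The return probability $\int\gamma^{2l}$ is at most $C_lz^{-l}$, so $\|g\|^2\le Cz^{-j}$. As $L\to\infty$,

$$
\langle g,(1-K)^{-1}g\rangle\to\int\frac{\gamma^{2j}}{1-\gamma}\le\Bigl(\int\gamma^{4j}\Bigr)^{1/2}\Bigl(\int(1-\gamma)^{-2}\Bigr)^{1/2}\le Cz^{-j}.
$$

The last integral is finite for $d=5$ and, by Jensen's inequality, does not increase with $d$. With $\mathbf m=V^{-1}\sum_x\mathbf s_x$, Eq. (10) applied to $\pm\phi$ gives

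$$
(\bar s^{\,i}_x-m_i)^2\le C(N+1)/z,\qquad(\bar{\bar s}^{\,i}_x-m_i)^2\le C(N+1)/z^2 . \tag{11}
$$

*Step 3: the order parameter* (compare Ref. [11]). The ground energy in a staggered field depends only on the modulus of the field, with Lipschitz constant $V/2$. Hence, for every vector $\mathbf u$,

$$
N\ge\eta V\left(\mathbf u\cdot\mathbf m-\tfrac12\bigl|\,|\mathbf e_3+\mathbf u|-1\bigr|\right).
$$

Take $\mathbf u$ transverse, and then $\mathbf u=-2\mathbf e_3$. By (10), the operators $m_1^2$, $m_2^2$ and $(m_3)_-^2$ are at most $o(1)(N+1)$ as $L\to\infty$. Together with (11), this proves the bounds on $\bar a$ and $\bar{\bar a}$.

Comparison with the Néel state shows that $V^{-1}\sum_x\langle\mathbf s_x\cdot\bar{\mathbf s}_x\rangle\ge1/4$ in the ground state. By (11), $\langle m_3^2\rangle\ge1/4-Cz^{-1/2}$. Since $m_3\ge2m_3^2-2(m_3)_-$, the density $\nu=V^{-1}\sum_xn_x=\frac12-m_3$ has expectation at most $Cz^{-1/2}$.

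Let $\nu_0\le Cz^{-1/2}$ be this expectation at field $h/2$. The variational principle gives $N\ge\frac12\eta V(\nu-\nu_0)$. So (10) yields $\nu^2\le C(N+1)/z$, and (11) yields $\bar n_x^2\le C(N+1)/z$.

*Step 4: resetting spins.* In an arbitrary state, reset all neighbors of $x$ to their Néel direction. No two of them are adjacent, and the resulting state still has $N\ge0$. By (9),

$$
z\bar n_x\le N+\sum_{y\sim x}\left(2n_y\bar n_y-a_y\bar a_y-a_y^\dagger\bar a_y^\dagger\right)
\le N+\sum_{y\sim x}\left(\tfrac12n_y+4\bar n_y^2+4\bar a_y\bar a_y^\dagger\right).
$$

Hence $z\bar n_x/2\le C(N+1)$. ∎

### B. Magnons

Let $\Pi=\Pi_M$ project onto $N+1\le M$. From (9),

$$
[N,a_x]=-a_x-\bar a_x^\dagger+r_x,\qquad r_x=2a_x\bar n_x+2n_x\bar a_x^\dagger-\eta a_x . \tag{12}
$$

Let $\psi=\Pi\psi$ be a unit vector. We have $\|[N,a_y]\psi\|\le C\|a_y\psi\|+\|\bar a_y^\dagger\psi\|$. Commuting $N$ through $a_y$, and using Lemma 1 and the Schwarz inequality, gives

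$$
\frac1z\sum_{y\sim x}\langle a_y\psi,(N+1)a_y\psi\rangle\le CM^2/z .
$$

Now apply Lemma 1 to the vectors $a_y\psi$. Using also $n_y\bar n_x=a_y^\dagger(\bar n_x+1/z)a_y$ for $y\sim x$, we obtain

$$
\|\bar n_x\psi\|^2+\frac1z\sum_{y\sim x}\left(\langle\psi,n_y\bar n_y\psi\rangle+\|n_y\bar a_y^\dagger\psi\|^2+\|r_y\psi\|^2+\|r_y^\dagger\psi\|^2\right)\le\frac{CM^2}{z^2}. \tag{13}
$$

Introduce the first-order Bogoliubov operator $\alpha_x=a_x+\frac12\bar a_x^\dagger$. By (12) and (13),

$$
[N,\alpha]=-\alpha+\rho,\qquad \rho=r+\tfrac12\bar{\bar a}-\tfrac12\bar r^\dagger,\qquad 
\frac1z\sum_{y\sim x}\|\rho_y\psi\|^2\le\frac{CM^2}{z^2}. \tag{14}
$$

For $u,v$ on the same sublattice,

$$
[\alpha_u,\alpha_v]=0,\qquad \bigl\|[\alpha_u,\alpha_v^\dagger]-\delta_{uv}(1-2n_u)\bigr\|\le\tfrac14K^2(u,v). \tag{15}
$$

Fix $x$ and put $w_u=zK^2(x,u)$ for $u\ne x$. Two distinct sites share at most two neighbors, so $w_u\le2/z$. The operator $q_x=\sum_{u\ne x}w_u\alpha_u^\dagger\alpha_u$ counts magnons at distance two from $x$. Lemma 1 only gives $q_x\le C(N+1)$. We need it to be small.

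**Lemma 2.** $f(M):=\|\Pi_Mq_x\Pi_M\|\le CM^{5/2}z^{-1/2}$.

*Proof.* Let $B\psi=(\sqrt{w_u}\,\alpha_u\psi)_u$, so that $q_x=B^\dagger B$. By (15), the operator matrix $([\alpha_u,\alpha_v^\dagger])_{uv}$ has norm at most $5/4$. Normal ordering therefore gives

$$
q_x^2\le B^\dagger q_xB+3q_x/z .
$$

Put $Y=(1-\Pi_{M-1/2})B\Pi_M$. By (14), $(N+1)Y-YN=W$ with $\|W\|\le CMz^{-1/2}$. The spectra of $N+1$ on the left and of $N$ on the right are separated by $1/2$. As in Ref. [12], $Y=\int_0^\infty e^{-s(N+1)}We^{sN}ds$, so $\|Y\|\le2\|W\|$. It follows that $\|(N+1)Y\|\le CM\|W\|$ and $\|q_x^{1/2}Y\|\le CM^{3/2}z^{-1/2}$.

For a unit vector $\psi=\Pi_M\psi$ attaining $f(M)$, these bounds give

$$
f(M)\le\|q_x\psi\|\le\sqrt{f(M-\tfrac12)f(M)}+CM^{3/2}z^{-1/2}.
$$

Hence $f(M)\le f(M-\frac12)+CM^{3/2}z^{-1/2}$. Since $f=0$ for $M<1$, iteration proves the lemma. ∎

### C. The string operator

Write a one-hole state as $\sum_xc_{x,s(x)}\psi_x$. Here $s(x)$ is the Néel direction and $\psi_x$ is an undoped state with $n_x\psi_x=0$. We work in the larger space of all families $\psi=(\psi_x)$.

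An operator without a site index acts at the hole position: $(O\psi)_x=O_x\psi_x$. The matrix $K$ acts on that position and commutes with $N$ and $\Pi$. The physical space is the range of $P=1-n$.

A hop from $x$ to $y$ either creates a flip at $x$ or removes one at $y$, in both cases with amplitude $t$. Removing the bonds at the hole adds $\sigma/2-\sigma\bar n$. Thus, exactly,

$$
\mathcal H:=\frac{H-E^{(0)}-\sigma/2}\tau=P\left[\varepsilon(N-\bar n)+X\right]P,\qquad X=\sqrt z\,(Ka^\dagger+aK). \tag{16}
$$

With $b=\sqrt z\,\bar a$, define

$$
A=\sqrt z\,\alpha K-\tfrac12Kb,\qquad R=[N,A]+A .
$$

Then $X=A+A^\dagger$ identically.

**Lemma 3.** *For every $\psi$, $\|X\psi\|^2\le C\langle\psi,(N+1)\psi\rangle$. If $\delta=M^2z^{-1/4}\le1$, each of*

$$
R\Pi,\qquad R^\dagger\Pi,\qquad nA^\dagger\Pi,\qquad AK\Pi,\qquad \Pi\left(AA^\dagger-P+\tfrac34K^2\right)\Pi
$$

*has norm at most $C\delta$.*

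*Proof. Two inequalities.* For any family $O_y$, the Schwarz inequality gives

$$
\|OK\psi\|^2\le\frac1z\sum_x\sum_{y\sim x}\|O_y\psi_x\|^2 . \tag{17}
$$

For $F\in\{1,n\}$ and $O\in\{a^\dagger,n\}$,

$$
\|FKO\psi\|^2\le\bigl\langle\psi,\bigl(\bar F/z+\overline{F\bar n}\bigr)\psi\bigr\rangle .
$$

Indeed, the left side is $z^{-2}\sum_y\sum_{x,u\sim y}\langle O_x\psi_x,F_yO_u\psi_u\rangle$. The terms $x=u$ are bounded by the first contribution. A term with $x\ne u$ equals $\langle O_u^\dagger F_y\psi_x,O_x^\dagger F_y\psi_u\rangle$, and the Schwarz inequality gives the second.

With Lemma 1 and (13), we get

$$
\|nK\psi\|^2,\ \|Kn\psi\|^2,\ \|Ka^\dagger\psi\|^2\le\frac Cz\langle\psi,(N+1)\psi\rangle,\qquad 
\|nKa^\dagger\Pi\|,\ \|nKn\Pi\|\le\frac{CM}z . \tag{18}
$$

This proves the bound on $X$. Next, $\|b\Pi\|\le CM^{1/2}$ and $(N+1)b=bN+\sqrt z\,(\bar r-\bar{\bar a}^\dagger)$. So $\|(N+1)b\Pi\|\le CM^{3/2}$, and (18) gives

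$$
\|Knb\Pi\|,\ \|nKb\Pi\|\le CMz^{-1/2}. \tag{19}
$$

*The first three operators.* From (12) and (14),

$$
R=\sqrt z\left[\rho K+\tfrac12K(\bar{\bar a}^\dagger-\bar r)\right].
$$

Lemma 1, (13), (14) and (17) give $\|R\Pi\|\le CMz^{-1/2}$. In $R^\dagger\Pi$, Lemma 1 and (13) bound all terms in the same way except $2Knb\Pi$, which is covered by (19). Finally,

$$
nA^\dagger=\sqrt z\,nKa^\dagger+\tfrac12nKb-\tfrac12nb^\dagger K .
$$

On the range of $\Pi$ these terms are $O(Mz^{-1/2})$, by (18), by (19), and by (17) with (13), respectively.

*The operator $AK$.* Let $\psi=\Pi\psi$ be a unit vector and put $f_*=M^{5/2}z^{-1/2}$. For $y\sim x$,

$$
b_y=z^{-1/2}\alpha_x+z^{-1/2}\sum_{u\sim y,\ u\ne x}\alpha_u-\tfrac12\sqrt z\,\bar{\bar a}_y^\dagger .
$$

Apply the Schwarz inequality to the middle term and average over $y$. This produces $q_x$, so Lemmas 1 and 2 give

$$
\|bK\psi\|^2\le\frac1z\sum_x\sum_{y\sim x}\|b_y\psi_x\|^2\le Cf_* . \tag{20}
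$$

The diagonal part of $\sqrt z\,\alpha K^2$ is $z^{-1/2}\alpha$. Its off-diagonal part, applied to $\psi$, has squared norm at most $\langle\psi,q\psi\rangle$. Hence $AK=\sqrt z\,\alpha K^2-\frac12KbK$ satisfies $\|AK\Pi\|\le Cf_*^{1/2}$.

*The operator $AA^\dagger$.* We have

$$
\|A^\dagger\psi\|^2=z\|K\alpha^\dagger\psi\|^2-\operatorname{Re}\langle K\psi,\sqrt z\,bK\alpha^\dagger\psi\rangle+\tfrac14\|b^\dagger K\psi\|^2 .
$$

By (15), the first term is

$$
\|\alpha^\dagger\psi\|^2+\sum_{x\ne u}zK^2(x,u)\langle\alpha_u\psi_x,\alpha_x\psi_u\rangle+O(1/z).
$$

The sum is at most $\langle\psi,q\psi\rangle$ in modulus, and $\|\alpha^\dagger\psi\|^2=\langle\psi,P\psi\rangle+O(\sqrt{M/z})$.

In the second term use $[\bar a_y,\alpha_x^\dagger]=(1-2n_x)/z$ for $x\sim y$. The scalar product becomes

$$
\langle K\psi,K(1-2n)\psi\rangle+\sum_y\sum_{x\sim y}\langle\alpha_x(K\psi)_y,\bar a_y\psi_x\rangle .
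$$

The first part is $\|K\psi\|^2+O(\sqrt{M/z})$ by (18). The double sum is at most $C\sqrt{Mf_*}$, by the Schwarz inequality, Lemma 1 and (20).

In the third term, $bb^\dagger=b^\dagger b+1-2\bar n$ and (20) give $\frac14\|K\psi\|^2+O(f_*)$. Altogether,

$$
\|A^\dagger\psi\|^2=\langle\psi,P\psi\rangle-\tfrac34\|K\psi\|^2+O(\delta).\qquad∎
$$

The term $-\frac34K^2$ is the origin of the spinon dispersion. A first hop along $\mathbf e$ has amplitude $e^{ik\cdot\mathbf e}-\gamma_k/2$, because it can also absorb one member of a virtual pair of flips. This is the large-$z$ form of the vertex of Ref. [3]. Its mean square is $1-\frac34\gamma_k^2$.

### D. The propagator

From now on $M=z^{1/20}$, so that $\delta=M^{-3}$. Lemma 3 gives $\|A^\dagger\Pi\|\le1+C\delta$ and $\|A\Pi\|\le CM^{1/2}$. Define

$$
(\xi_0)_x=\sqrt{2/V}\,e^{ik\cdot x}\,\Omega\ \ \text{for even }x,\qquad(\xi_0)_x=0\ \ \text{for odd }x,\qquad \xi_{j+1}=\Pi A^\dagger\xi_j ,
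$$

for string lengths up to $j_*=\lfloor M/2\rfloor$. Then $\|\xi_j\|\le C$, $N\xi_0=0$ and $K^2\xi_0=\gamma_k^2\xi_0$. By Lemma 1, both $n\xi_0$ and $\sqrt2\,c_{k\uparrow}\Omega-P\xi_0$ have norm at most $Cz^{-1/2}$.

The definition of $R$ gives

$$
(N-j-1)A^\dagger\xi_j=A^\dagger(N-j)\xi_j-R^\dagger\xi_j,\qquad 
(N-j+1)A\xi_j=A(N-j)\xi_j+R\xi_j .
$$

By induction, $\|(N-j)\xi_j\|\le Cj\delta$. Since $j\le M/2$, the same identities yield

$$
\|(1-\Pi)A^\dagger\xi_j\|\le C\delta,\qquad\|(1-\Pi)A\xi_j\|\le CM^{1/2}\delta,\qquad\|A\xi_0\|\le C\delta .
$$

For $j\ge1$, the bounds on $nA^\dagger\Pi$ and $AK\Pi$ give $\|n\xi_j\|,\|K\xi_j\|\le C\delta$. The bound on $AA^\dagger$ then gives

$$
\Pi A\xi_{j+1}=\beta_{j+1}^2\xi_j+O(\delta)\qquad(j\ge0). \tag{21}
$$

Consequently,

$$
(\varepsilon N+X)\xi_j=\varepsilon j\,\xi_j+\xi_{j+1}+\beta_j^2\xi_{j-1}+O\bigl((1+\varepsilon)M\delta\bigr).
$$

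The constraint does not change this estimate. We have $PNn=a\bar a$ and $PXn=\sqrt z\,aKn$. By Lemma 1, (13) and (18), these operators and $\bar n$ are $O(Mz^{-1/2})$ on the range of $\Pi$.

Set $U|0\rangle=P\xi_0$ and $U|j\rangle=P\xi_j/\beta_1$ for $1\le j\le j_*$, noting that $\beta_1\ge1/2$. The norms of these vectors follow from (21). Their overlaps are small because $|i-j|\,|\langle\xi_i,\xi_j\rangle|\le CM\delta$. Each entry of $U^\dagger U-1$ is thus $O(M\delta)$, and

$$
\|U^\dagger U-1\|\le C/M,\qquad 
\|(\mathcal HU-U\mathfrak h_p)y\|\le C(1+\varepsilon)M^{3/2}\delta\|y\|\le C\|y\|/M \tag{22}
$$

for $y$ supported in $j<j_*$.

Let $y=(\zeta-\mathfrak h_p)^{-1}|0\rangle$ and $\Delta=\operatorname{Im}\zeta\ge z^{-1/100}$. Since $\|[j,\mathfrak h_p]\|\le2$, we have $\|y\|\le1/\Delta$ and $\|jy\|\le2/\Delta^2$. Let $y'$ be the restriction of $y$ to $j<j_*$. By (22),

$$
\|(\zeta-\mathcal H)Uy'-P\xi_0\|\le CM^{-1}(\Delta^{-1}+\Delta^{-2}),\qquad 
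\langle P\xi_0,Uy'\rangle=g_p(\zeta)+O(M^{-1}\Delta^{-1}).
$$

Apply $(\zeta-\mathcal H)^{-1}$, whose norm is at most $1/\Delta$. The total error is at most $Cz^{-1/20+3/100}$, which proves (5).

Now take $k=(\pi/2,\dots,\pi/2)$ and let $y$ be the normalized ground state of $\mathfrak h_0$. Since $-2\le e_0(0)<0$, its eigenvalue equation gives $\|jy\|\le4/\varepsilon$. The trial vector $Uy'$ shows that

$$
\min\operatorname{spec}\mathcal H\le e_0(0)+C(1+\varepsilon^{-1})/M .
$$

This is the upper bound in (6).

### E. Absence of lower states

Let $\psi$ be a normalized one-hole ground state, with any spin and momentum. We may assume $\langle\mathcal H\rangle\le0$. By (16) and Lemma 3,

$$
\varepsilon\langle N+1\rangle\le2\varepsilon+C\langle N+1\rangle^{1/2},
$$

so $\langle N+1\rangle\le Cz^{1/100}$. Put $\psi'=\Pi\psi$. Then $\|\psi-\psi'\|^2\le\langle N+1\rangle/M$, and the bounds on $X$ and $\bar n$ give

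$$
\langle\mathcal H\rangle\ge\langle\psi',(\varepsilon N+A+A^\dagger)\psi'\rangle-Cz^{-3/200}. \tag{23}
$$

Define $\Phi(s)=e^{is}\langle\psi',e^{isN}Ae^{-isN}\psi'\rangle$. Then $|\Phi'(s)|\le\|R\Pi\|\le C\delta$.

Let $\chi(v)=\sqrt{2M}\sin(\pi Mv)$ on $[0,1/M]$, and zero elsewhere. The probability density $|\hat\chi(s)|^2/2\pi$ has second moment $\pi^2M^2$. Average $\Phi$ against this density and expand in eigenvectors of $N$. Parseval's identity gives

$$
\langle\psi',A\psi'\rangle=\int\bigl\langle\chi(v-1-N)\psi',\,A\,\chi(v-N)\psi'\bigr\rangle\,dv+O(M\delta).
$$

The function $\varphi(v)=\|\chi(v-N)\psi'\|$ vanishes for $v\le0$ and satisfies

$$
\int\varphi^2\,dv=\|\psi'\|^2,\qquad\int v\varphi^2\,dv\le\langle\psi',N\psi'\rangle+1/M .
$$

Since $\|\Pi A\Pi\|\le1+C\delta$, the expectation on the right of (23) is at least

$$
\int\left[\varepsilon v\,\varphi(v)^2-2\varphi(v-1)\varphi(v)\right]dv-C(1+\varepsilon)/M .
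$$

Write $v=v_0+j$ with $0\le v_0<1$. For each $v_0$, the sum over $j$ is the quadratic form of $\mathfrak h_0+\varepsilon v_0$ on the sequence $(-1)^j\varphi(v_0+j)$. The integral is therefore at least $e_0(0)\|\psi'\|^2\ge e_0(0)$. This gives the lower bound in (6) and completes the proof. ∎

We close with a comment on the range of validity. The exponents have not been optimized, but (6) cannot hold below some power of $1/z$, because of Nagaoka's mechanism [13]. To see this, polarize the sites within three steps of the origin, at a cost of at most $C\sigma z^3$. Restrict the hole to this ball, with an amplitude that is constant on each shell. The hopping elements between successive shells are $\tau$, $\sqrt2\,\tau$ and $\sqrt3\,\tau$, up to relative errors $O(1/z)$. The lowest eigenvalue of this matrix is $-\sqrt{3+\sqrt6}\,\tau\simeq-2.33\tau$. For $\varepsilon\ll z^{-3}$ this state lies below every string level.

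Three questions remain open here. The first is the square lattice itself. The second is whether the peaks are true poles, since (5) only confines their width to $\tau z^{-1/100}$. The third, raised in Ref. [1], is how the optical weight divides between the Drude peak and finite frequencies.
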